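\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\di}{\mathrm d}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\nn}{\mathbf n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capac}{cap}

\begin{document}

\title{\textbf{On the Bernstein problem over three-manifolds with non-negative Ricci curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
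\maketitle

\begin{abstract}
We construct complete metrics with positive Ricci curvature on $\R^3$, arbitrarily close to the flat one in the bi-Lipschitz sense, that support non-constant entire minimal graphs or non-constant Lipschitz harmonic functions. This answers the corresponding splitting problems in the only dimension that was left open. We also find the optimal growth bounds for entire minimal graphs over three-manifolds with $\Ric\ge0$: the growth is always at most exponential, it is at most $R^{1/(1-\alpha)}$ if volumes grow like $R^{2+\alpha}$ with $0<\alpha<1$, and all of these rates are attained.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a complete, connected Riemannian manifold. The graph of a function $u:M\to\R$ is a minimal hypersurface of the product $M\times\R$ precisely when
\begin{equation}\label{MSE}
\diver\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=0\qquad\text{in } M,
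\end{equation}
and in this case it is called an \emph{entire minimal graph}. When $M=\R^n$, all solutions are affine if $n\le7$. This was proved by Bernstein for $n=2$, by De Giorgi \cite{degiorgi} for $n=3$, and by Almgren and Simons \cite{simons} in the remaining cases, while counterexamples for $n\ge8$ were found in \cite{bdgg}.

On a manifold, the role of affine functions is played by functions with parallel gradient. A non-constant one exists only if $M$ splits as $N\times\R$, and $u$ is then an affine function of the second factor. The Bernstein problem therefore takes the following form.

\begin{question}\label{Q1}
Let $M^n$ be complete with $\Ric\ge0$, and suppose that \eqref{MSE} has a non-constant solution. For which $n$ must $M$ split off a line? Does it help to assume that $|\nabla u|$ is bounded?
\end{question}

Throughout the paper,
\begin{itemize}
\item $B_R$ is the geodesic ball of radius $R$ about a fixed point $o\in M$, and $|B_R|$ is its volume;
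\item $a\asymp b$ means that $a/b$ lies between two positive constants; for functions of $R$, this is required for all large $R$.
\end{itemize}

Slowly growing solutions are well understood. If $\Ric\ge0$, positive solutions are constant by work of Colombo, Magliaro, Mari and Rigoli \cite{cmmr} and of Ding \cite{ding1}, and the same holds for solutions of sublinear growth \cite{ding3}. With no growth assumption, Ding, Jost and Xin \cite{djx} considered manifolds with Euclidean volume growth and quadratic curvature decay. They proved that solutions are constant if the non-radial Ricci curvature on $\partial B_R$ is at least $\kappa R^{-2}$ for large $R$, with $\kappa>(n-3)^2/4$. Question \ref{Q1} was then studied by Colombo, Gama, Mari and Rigoli \cite{cgmr}, who obtained the following results.
\begin{itemize}
\item $M$ splits, and $\nabla u$ is parallel, whenever $M$ is parabolic. As $\Ric\ge0$, this means that
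\begin{equation}\label{parabolic}
\int^\infty\frac{R\,\di R}{|B_R|}=\infty .
\end{equation}
In particular the answer is affirmative for $n=2$.
\item If $|\nabla u|$ is bounded, every tangent cone at infinity of $M$ splits off a line. If moreover $\Sec\ge0$, then $M$ itself splits.
\item For each $n\ge4$ there is a manifold with $\Ric>0$ supporting a non-constant solution with bounded gradient.
\end{itemize}
The picture for harmonic functions of linear growth is the same, and older. A non-constant one splits $M$ under \eqref{parabolic}, see Li and Tam \cite{litam}, and it always splits the tangent cones at infinity by a theorem of Cheeger, Colding and Minicozzi \cite{ccm}. On the other hand $M$ need not split if $n\ge4$, by an example of Kasue and Washio \cite{kw} on which the one in \cite{cgmr} is built.

As far as we know, both problems have remained open for $n=3$. The Kasue--Washio metric is a warped product of a line over an $(n-1)$-dimensional base, with a non-constant positive superharmonic warping function. It has no three-dimensional analogue, since the base would be parabolic. There is a further reason to expect rigidity for steep solutions of \eqref{MSE}: their level sets resemble stable minimal surfaces, and a three-manifold with $\Ric>0$ contains no complete two-sided stable minimal surface \cite{sy}. Nevertheless, De Giorgi's theorem fails even for almost Euclidean metrics. We denote by $g_0$ the flat metric.

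\begin{theorem}\label{teo_euclid}
Let $\eps>0$ and $p\in[1,\infty]$. There is a smooth complete metric $g$ on $\R^3$ with
\begin{equation}\label{almostflat}
\Ric>0,\qquad \sup|\Sec|<\infty,\qquad (1+\eps)^{-1}g_0\le g\le(1+\eps)g_0,
\end{equation}
which supports a solution $u$ to \eqref{MSE} such that
\[
\max_{\overline B_R}|u|\asymp R^p\quad\text{if } p<\infty,\qquad\qquad
\log\max_{\overline B_R}|u|\asymp R\quad\text{if } p=\infty .
\]
If $p=1$, then $|\nabla u|$ is bounded.
\end{theorem}

Some rigidity does survive in dimension three. The growth of an entire minimal graph is bounded a priori, and the optimal bound can be read off from the volume growth.

\begin{theorem}\label{teo_growth}
Let $M^3$ be complete with $\Ric\ge0$, and let $u$ solve \eqref{MSE}.
\begin{itemize}
\item[$(i)$] There is $C>0$ such that $|u|+|\nabla u|\le Ce^{CR}$ in $B_R$, for each $R\ge1$.
\item[$(ii)$] If $|B_R|=O(R^{2+\alpha})$ as $R\to\infty$ for some $\alpha\in(0,1)$, there is $C>0$ such that
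\[
|\nabla u|\le CR^{\frac{\alpha}{1-\alpha}},\qquad |u|\le CR^{\frac1{1-\alpha}}\qquad\text{in } B_R,\ \text{for each } R\ge1 .
\]
\end{itemize}
Conversely, for each $\alpha\in(0,1)$ there is a complete metric on $\R^3$ with $\Ric>0$, bounded curvature and $|B_R|\asymp R^{2+\alpha}$ that supports a solution to \eqref{MSE} with $\max_{\overline B_R}|u|\asymp R^{1/(1-\alpha)}$.
\end{theorem}

Item $(i)$ is optimal by the case $p=\infty$ of Theorem \ref{teo_euclid}. Our last result includes harmonic functions, and shows that the threshold \eqref{parabolic} cannot be improved.

\begin{theorem}\label{teo_threshold}
Let $v:[1,\infty)\to(0,\infty)$ be smooth, with $Rv'(R)/v(R)$ non-increasing and eventually smaller than $1$, and assume that
\begin{equation}\label{nonparabolic}
\int_1^\infty\frac{\di R}{R\,v(R)}<\infty .
\end{equation}
Then there are complete metrics on $\R^3$ with $\Ric>0$ and $|B_R|\asymp R^2v(R)$ supporting, respectively,
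\begin{itemize}
\item[$(i)$] a non-constant solution to \eqref{MSE} with bounded gradient;
\item[$(ii)$] a non-constant harmonic function with bounded gradient.
\end{itemize}
Moreover, for each $\eps>0$ there is a metric satisfying \eqref{almostflat} that supports a function as in $(ii)$.
\end{theorem}

\begin{remark}
Let us comment on the statements.
\begin{itemize}
\item[-] Since $\Ric>0$, none of our examples splits, even locally. Together with \cite{cgmr}, this shows that Question \ref{Q1} has an affirmative answer only for $n=2$, with or without the gradient bound.
\item[-] Theorem \ref{teo_threshold} allows, for instance, $|B_R|\asymp R^2\log R\,(\log\log R)^2$, whereas \eqref{parabolic} forces the splitting if $|B_R|\asymp R^2\log R\,\log\log R$. Taking products with spheres, one sees that \eqref{parabolic} is sharp in each dimension $n\ge3$.
\item[-] The curvature of our examples does not decay along one axis, so they do not fall within the class studied in \cite{djx}.
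\item[-] Theorem \ref{teo_growth} requires neither a bound on the sectional curvature nor a non-collapsing condition. Its constants depend on $u$. The gradient estimates in \cite{djx,ding2,cgmr} are of a different kind, as they bound $|\nabla u|$ in terms of the height of the graph.
\end{itemize}
\end{remark}

Let us describe the methods and their relation to earlier work. Both the estimates and the examples rest on the Jacobi equation for the angle function $\Theta=(1+|\nabla u|^2)^{-1/2}$, which comes from the vertical Killing field of $M\times\R$. To bound the growth of $u$ we multiply the metric of the graph by $\Theta^{4/3}$. This conformal change was used by Catino, Mastrolia and Roncoroni \cite{cmr} for stable minimal hypersurfaces of $\R^4$, following Fischer-Colbrie \cite{fc}. It requires a lower bound for the Ricci curvature of the hypersurface in terms of the Jacobi potential, which is immediate when the ambient space has $\Sec\ge0$, see \cite{hw}. We show that this bound also holds in $M^3\times\R$ when only $\Ric\ge0$ is assumed.

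For the examples we go in the opposite direction: we prescribe $u$ and $|\nabla u|$, and look for the metric. We take $u$ to be the coordinate $z$ on $N\times\R$, where $N$ is a positively curved plane, and set $g=\phi^2\di z^2+\hat g$ with $\hat g$ a family of metrics on $N$. The equation only fixes the area form of $\hat g$, and $\Ric(\nabla u,\nabla u)>0$ amounts, up to errors, to $\phi$ being superharmonic on $N\times\R$. Unlike $N$, this product can be non-parabolic. A perturbation of a product $N^2\times\R$ to positive Ricci curvature, by warping functions of two variables, was recently used by Xue \cite{xue} to obtain non-proper Busemann functions. Here the perturbation has to respect the equation, and for superlinear growth $\phi$ must tend to zero. The trace-free Hessian of $\phi$ is then too large to be absorbed by the curvature of $N$. We cancel it by shearing the level sets of $u$, and we switch the shear off at a carefully chosen height. A compactly supported trace-free deformation of a second fundamental form appears, for another purpose, in \cite{hw}.

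Section \ref{sec_growth} contains the lower bounds for $\Theta$. In Section \ref{sec_metrics} we introduce the metrics and compute their curvature. Sections \ref{sec_bounded} and \ref{sec_unbounded} give the two constructions, and the theorems above are deduced in Section \ref{sec_proofs}. The function $\phi$ that yields exponential growth is built in the Appendix.

\section{Lower bounds for the angle function}\label{sec_growth}

In this section $M^3$ is complete and non-compact with $\Ric\ge0$, and $u$ solves \eqref{MSE}. We identify the graph $\Sigma$ with $M$, endowed with the complete metric $g_\Sigma=g+\di u^2$. Let $\nn$ be its upward unit normal and $\II$ its second fundamental form, and let a bar denote the curvatures of $M\times\R$. The angle function $\Theta\in(0,1]$ satisfies the Jacobi equation (see e.g.\ \cite[Section 2]{cgmr})
\begin{equation}\label{jacobi}
\Delta_\Sigma\Theta+V\Theta=0,\qquad V\doteq|\II|^2+\overline{\Ric}(\nn,\nn)\ge0 .
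\end{equation}

\begin{lemma}\label{lem_spectral}
The Ricci tensor of $\Sigma$ satisfies $\Ric_\Sigma\ge-\frac23V g_\Sigma$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector tangent to $\Sigma$. As $\II$ is trace-free, the Gauss equation gives
\[
\Ric_\Sigma(e,e)=\overline\Ric(e,e)-\overline\Sec(e\wedge\nn)-|\II(e,\cdot)|^2,\qquad |\II(e,\cdot)|^2\le\tfrac23|\II|^2 .
\]
It is therefore enough to prove that
\begin{equation}\label{ambient}
\overline\Ric(e,e)-\overline\Sec(e\wedge\nn)\ge-\tfrac12\,\overline\Ric(\nn,\nn).
\end{equation}
This is clear where $\nabla u=0$, since $\nn$ is vertical there. Elsewhere set $\nu=\nabla u/|\nabla u|$ and $\sigma=\sqrt{1-\Theta^2}$, and let $\partial_y$ be the vertical unit field. For a suitable orthonormal basis $\{e_1,e_2,\nu\}$ of $TM$,
\[
\nn=-\sigma\nu+\Theta\,\partial_y,\qquad e=ae_1+b(\Theta\nu+\sigma\partial_y),\qquad a^2+b^2=1 .
\]
Put $X=|a|\,\Ric(e_1,e_1)^{1/2}$ and $Z=|b|\,\Theta\,\Ric(\nu,\nu)^{1/2}$. In dimension three,
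\[
2\,\Sec(e_1\wedge\nu)=\Ric(e_1,e_1)+\Ric(\nu,\nu)-\Ric(e_2,e_2),
\]
and hence
\[
\overline\Sec(e\wedge\nn)=a^2\sigma^2\,\Sec(e_1\wedge\nu)\le\frac{\sigma^2}2X^2+\frac{a^2\sigma^2}2\Ric(\nu,\nu).
\]
By the Cauchy--Schwarz inequality for the non-negative form $\Ric$, and then Young's inequality,
\[
\overline\Ric(e,e)=\Ric(ae_1+b\Theta\nu,\,ae_1+b\Theta\nu)\ge(X-Z)^2\ge\frac{\sigma^2}2X^2-\frac{\sigma^2}{2-\sigma^2}Z^2 .
\]
Subtracting, and using $2-\sigma^2=1+\Theta^2$ and $\overline\Ric(\nn,\nn)=\sigma^2\Ric(\nu,\nu)$, we get
\[
\overline\Ric(e,e)-\overline\Sec(e\wedge\nn)\ge-\left(\frac{a^2}2+\frac{b^2\Theta^2}{1+\Theta^2}\right)\overline\Ric(\nn,\nn).
\]
Since $\Theta\le1$, this implies \eqref{ambient}.
\end{proof}

As in \cite{cmr}, we consider the weighted manifold $(\Sigma,\tilde g,\mu)$ given by
\[
F=\tfrac23\log\Theta,\qquad \tilde g=e^{2F}g_\Sigma,\qquad \di\mu=e^{-F}\di\mathrm{vol}_{\tilde g}.
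\]
Its weighted Laplacian is $\mathcal L=e^{-2F}\Delta_\Sigma$ and its Dirichlet integral coincides with that of $g_\Sigma$. Thus the two structures have the same superharmonic functions, capacities and Green's function. We let $s$ be the $\tilde g$-distance from $o$.

\begin{proposition}\label{prop_conformal}
The metric $\tilde g$ is complete, it satisfies
\begin{equation}\label{BE}
\widetilde\Ric+\widetilde\nabla^2F-\tfrac12\,\di F\otimes\di F\ge0,
\end{equation}
and $\Theta\ge c(1+s)^{-3}$ for some $c>0$.
\end{proposition}

\begin{proof}
By the formulas for a conformal change, the left-hand side of \eqref{BE} equals
\[
\Ric_\Sigma-(\Delta_\Sigma F)\,g_\Sigma-\tfrac32\,\di F\otimes\di F .
\]
From \eqref{jacobi} we have $-\Delta_\Sigma F=\frac23V+\frac32|\di F|^2_{g_\Sigma}$, so \eqref{BE} follows from Lemma \ref{lem_spectral}.

Let $s_*\in(0,\infty]$ be the supremum of those $t$ for which $\{s\le t\}$ is compact. Each point of $\{s<s_*\}$ is joined to $o$ by a minimizing $\tilde g$-geodesic. Since \eqref{BE} is the Bakry--\'Emery condition with dimension $5$, the weighted Laplacian comparison theorem \cite{qian} gives $\mathcal Ls\le4/s$, and so $\mathcal Ls^{-3}\ge0$, in the barrier sense in $\{0<s<s_*\}$. Fix $s_0\in(0,s_*)$ and set $c_0=s_0^3\min_{\{s\le s_0\}}\Theta$. As $\mathcal L\Theta\le0$, the maximum principle yields $\Theta\ge c_0(s^{-3}-t^{-3})$ in $\{s_0\le s\le t\}$ for each $t\in(s_0,s_*)$. Letting $t\to s_*$,
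\begin{equation}\label{barrier}
\Theta\ge c_0\big(s^{-3}-s_*^{-3}\big)\qquad\text{in }\{s_0\le s<s_*\}.
\end{equation}
Suppose that $s_*<\infty$. Then $\Theta\ge c(s_*-s)$ in $\{s<s_*\}$. Hence the minimizing $\tilde g$-geodesics from $o$ to the points of this set have $g_\Sigma$-length at most $C\int_0^{s_*}(s_*-t)^{-2/3}\di t<\infty$. As $g_\Sigma$ is complete, the closure $\{s\le s_*\}$ of this set is compact. Then $\{s\le t\}$ is compact for some $t>s_*$, a contradiction. Thus $s_*=\infty$, the metric $\tilde g$ is complete, and \eqref{barrier} gives the lower bound for $\Theta$.
\end{proof}

The exponent $3$ improves when $M$ has smaller volume growth. We shall use three known facts.
\begin{itemize}
\item[(F1)] On a complete, non-parabolic weighted manifold satisfying \eqref{BE}, the minimal positive Green's function $G$ with pole $o$ satisfies
\[
G\asymp\int_s^\infty\frac{t\,\di t}{\mu(\{s<t\})}.
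\]
This is the weighted form of the estimate of Li and Yau \cite{liyau}, see \cite{grig2}.
\item[(F2)] If $U\ni o$ is open and relatively compact, then $\max_{\partial U}G\ge1/\capac(\overline U)$, see \cite{grig1}.
\item[(F3)] The $g_\Sigma$-balls centered at $o$ satisfy $\mathrm{vol}_{g_\Sigma}(B^\Sigma_R)\le2|B_{3R}|$, by calibration, see \cite[Section 3]{cgmr}.
\end{itemize}

\begin{proposition}\label{prop_volume}
If $|B_R|=O(R^{2+\alpha})$ for some $\alpha\in(0,1)$, then $\Theta\ge c(1+s)^{-\frac{3\alpha}{3-2\alpha}}$ for some $c>0$.
\end{proposition}

\begin{proof}
We may assume that $\Theta$ is not constant. Then $\Sigma$ is non-parabolic, and $\Theta\ge cG$ in $\{s\ge1\}$ by the minimality of $G$. For $t\ge1$ let $m(t)\le1$ be the minimum of $\Theta$ on $\{s\le t\}$, which is attained on $\{s=t\}$. By (F1) and (F2),
\[
m(t)\ge c\min_{\{s=t\}}G\ge c'\max_{\{s=t\}}G\ge\frac{c'}{\capac(\{s\le t\})}.
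\]
Measuring the $g_\Sigma$-length of minimizing $\tilde g$-geodesics, we see that $\{s\le t\}$ is contained in the closure of $B^\Sigma_R$ for $R=t\,m(t)^{-2/3}\ge1$. A linear cut-off and (F3) then give
\[
\capac(\{s\le t\})\le R^{-2}\,\mathrm{vol}_{g_\Sigma}(B^\Sigma_{2R})\le CR^\alpha .
\]
Therefore $m(t)\ge c\,t^{-\alpha}m(t)^{2\alpha/3}$, which is the claim.
\end{proof}

\section{Metrics adapted to a solution}\label{sec_metrics}

\subsection{The base surface}

Let $q:\R\to(0,1]$ be smooth and even, with $q(0)=1$. We let $N$ be $\R^2$ with the smooth complete metric
\[
g_N=\di r^2+f(r)^2\di\theta^2,\qquad f(r)=r\exp\int_0^r\frac{q(t)-1}{t}\,\di t .
\]
Then $f'/f=q/r$, and the Gaussian curvature of $N$ is
\begin{equation}\label{K}
K=\frac{q(1-q)-rq'}{r^2}.
\end{equation}
We write $D$ for the covariant derivative of $N$, and $\Delta=\Delta_N+\partial_z^2$ for the Laplacian of the product $N\times\R$. Subscripts $r,z$ denote partial derivatives. Set
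\[
\jr=\sqrt{1+r^2},\qquad \rho=\sqrt{1+r^2+z^2}.
\]
Since $|\di\rho|^2=1-\rho^{-2}$ and $\Delta\rho^2=4+2q(r)$, for any smooth $\Phi$ we have
\begin{equation}\label{radial}
\Delta\big(\Phi(\rho)\big)=(1-\rho^{-2})\,\Phi''+\big(1+q(r)+\rho^{-2}\big)\frac{\Phi'}{\rho}.
\end{equation}
In particular,
\begin{equation}\label{power}
-\Delta\rho^{-\gamma}=\gamma\rho^{-\gamma-2}\big[q(r)-\gamma+(2+\gamma)\rho^{-2}\big].
\end{equation}

For a tensor field $Q$ on $N$ depending on $z$, and a function $\omega\ge0$, we write
\[
Q=O_k(\omega)\qquad\text{if}\qquad|D^jQ|\le C\omega\jr^{-j}\quad\text{for } 0\le j\le k,
\]
and $O=O_0$. Two families of surfaces, depending on $\delta\in(0,\frac14]$, will be used repeatedly.
\begin{itemize}
\item \emph{Conical surfaces}: $q=1-\eta r^2\jr^{-2-\delta}$, with $\eta\in(0,\frac12)$. Here $-rq'\ge-\delta(1-q)$, and
\begin{equation}\label{conical}
0\le1-q\le\eta\jr^{-\delta},\qquad e^{-\eta/\delta}r\le f\le r,\qquad K\ge\eta(q-\delta)\jr^{-2-\delta}.
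\end{equation}
\item \emph{Paraboloidal surfaces}: $q=\alpha+(1-\alpha)\jr^{-\delta}$, with $\alpha\in(0,1)$. Here $f\asymp r^\alpha$ for $r\ge1$, and $K\ge q(1-q)r^{-2}\ge c\jr^{-2}$.
\end{itemize}
In both cases $|q^{(j)}|\le C_j\jr^{-j}$ for each $j$, and
\begin{equation}\label{Kbounds}
c\jr^{-2-\delta}\le K\le C\jr^{-2}.
\end{equation}
From $D\di r=\frac qr(g_N-\di r^2)$ we also get $r^2=O_k(\jr^2)$ for each $k$. By the chain rule, on these surfaces $\jr^a=O_k(\jr^a)$ for all $a\in\R$, and
\begin{equation}\label{chain}
|\Phi^{(j)}(t)|\le C_j\,\omega(t)\,t^{-j}\ \ \text{for all } j\ge1\qquad\Longrightarrow\qquad D\big(\Phi(\rho)\big)=O_k\big(\omega(\rho)\rho^{-2}\jr\big).
\end{equation}

\subsection{The metrics and their curvature}

To treat minimal graphs and harmonic functions together, for $\kappa\in[0,1]$ we consider
\begin{equation}\label{Ekappa}
\diver\left(\frac{\nabla u}{\sqrt{1+\kappa|\nabla u|^2}}\right)=0 .
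\end{equation}
A solution $u$ is harmonic if $\kappa=0$, while $\sqrt\kappa\,u$ solves \eqref{MSE} if $\kappa>0$.

We call a function or a tensor \emph{radial} if it is invariant under the action of the orthogonal group on $N$. Let $\phi>0$ be a smooth radial function on $N\times\R$. Let $P$ be a radial, $g_N$-symmetric, trace-free endomorphism field of $TN$, smooth on $N\times\R$. Such a field vanishes at $r=0$, and for $r>0$ it is a multiple of the endomorphism $J$ defined by $J\partial_r=\partial_r$, $J\partial_\theta=-\partial_\theta$. In particular $P$ commutes with $P_z$. Define
\begin{equation}\label{ansatz}
g=\phi^2\di z^2+\hat g,\qquad \hat g=S\,g_N\big(e^{2P}\cdot,\cdot\big),\qquad S=\sqrt{\phi^2+\kappa},
\end{equation}
and
\[
\nu=\frac{\partial_z}{\phi},\qquad H=\frac{\phi_z}{S^2},\qquad E=\frac{P_z}{\phi}.
\]
Objects with a hat refer to the metric $\hat g$ on a slice $N\times\{z\}$. We regard Hessians as endomorphisms and denote trace-free parts by ${}^\circ$. Finally, $\cR$ is the $\hat g$-symmetric endomorphism of $TN$ associated with the restriction of $\Ric=\Ric_g$ to the slices.

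\begin{lemma}\label{lem_ricci}
The function $u=z$ solves \eqref{Ekappa} in the metric \eqref{ansatz}, and $|\nabla u|=1/\phi$. Moreover,
\begin{align}
\Ric(\nu,\nu)&=-\frac{\hat\Delta\phi+S^{-2}\phi_{zz}}{\phi}+\frac32H^2-|E|^2,\label{R1}\\
\Ric(\nu,\cdot)&=\widehat{\diver}\,E-\frac12DH\qquad\text{on } TN,\label{R2}\\
\tr\cR&=2\hat K+\Ric(\nu,\nu)+|E|^2-\frac12H^2,\label{R3}\\
\cR^\circ&=-\frac{(\hat\nabla^2\phi)^\circ}{\phi}-\frac{E_z}{\phi}-HE .\label{R4}
\end{align}
\end{lemma}

\begin{proof}
As $\tr P=0$, the volume form of $g$ is $\phi S\,\di z\,\di\mathrm{vol}_N$. The vector field in \eqref{Ekappa} is $\nu/S=(\phi S)^{-1}\partial_z$, which is therefore divergence-free. Since $P$ and $P_z$ commute, the shape operator of the slices is
\[
\cA=\frac1{2\phi}\,\hat g^{-1}\partial_z\hat g=\frac H2\,\Id+E .
\]
For any metric of the form $\phi^2\di z^2+\hat g$, the Riccati, Codazzi and Gauss equations read
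\begin{gather*}
\Ric(\nu,\nu)=-\frac{\hat\Delta\phi}{\phi}-\frac{H_z}{\phi}-|\cA|^2,\qquad \Ric(\nu,\cdot)=\widehat{\diver}\,\cA-DH,\\
\cR=\hat K\,\Id-\frac{\hat\nabla^2\phi}{\phi}-\frac{\cA_z}{\phi}-H\cA .
\end{gather*}
It remains to insert $|\cA|^2=\frac12H^2+|E|^2$ and $H_z=S^{-2}\phi_{zz}-2\phi H^2$, and to split $\cR$ into its trace and its trace-free part.
\end{proof}

We record two elementary tools. Suppose that, in some region, $K=O(\jr^{-2})$ and $\hat g-g_N=O_2(\omega)$ with $\sup\omega$ small enough. The difference of the two Levi-Civita connections is then $O_1(\omega/\jr)$, so that in the same region
\begin{equation}\label{perturb}
\begin{gathered}
\hat K=K+O\big(\omega\jr^{-2}\big),\qquad \widehat{\diver}\,E=O\big(|DE|+|E|/\jr\big),\\
\hat\nabla^2\phi=D^2\phi+O\big(\omega|D^2\phi|+\omega|D\phi|/\jr\big).
\end{gathered}
\end{equation}
Secondly, $\Ric>0$ at any point where, for some $a,b>0$,
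\begin{equation}\label{criterion}
\Ric(\nu,\nu)\ge a,\qquad \cR\ge b\,\Id,\qquad \big|\Ric(\nu,\cdot)_{|TN}\big|_{\hat g}^2<ab .
\end{equation}

\section{Solutions with bounded gradient}\label{sec_bounded}

Here $\phi$ is a small perturbation of a constant. Away from the axis we choose $P$ so that the circles about the axis keep their length. With this choice, second derivatives of $\phi$ enter the Ricci tensor only through $\Delta\phi$, and this is what allows us to reach the threshold \eqref{parabolic}. Fix a smooth function $\zeta(r)$ with $\zeta=0$ for $r\le1$ and $\zeta=1$ for $r\ge2$.

\begin{proposition}\label{prop_bounded}
Assume that $K>0$ on $N$. Let $h$ be a bounded smooth radial function on $N\times\R$ such that $w\doteq-\Delta h>0$ and
\begin{align}
&|Dh|+|D^2h|+|Dh_z|+|h_{zz}|+h_z^2\le Cw,\qquad w\le C&&\text{in }\{r\le2\},\label{inner}\\
&|h_r|\,\frac qr\le CK,\qquad h_z^2\,\frac{q^2}{r^2}\le CwK&&\text{in }\{r\ge2\}.\label{outer}
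\end{align}
Let $\kappa\in[0,1)$. For all small $\lambda>0$, the metric \eqref{ansatz} with
\[
\phi=\sqrt{1-\kappa}+\lambda h,\qquad P=\tfrac12\,\zeta(r)\,(\log S)\,J
\]
has $\Ric>0$, and it is $(1+C\lambda)$-bi-Lipschitz to $(1-\kappa)\di z^2+g_N$. Its curvature is bounded if $K$ and the first two derivatives of $h$ are bounded.
\end{proposition}

\begin{proof}
All constants below are independent of $\lambda$. We have $S=1+O(\lambda)$, which gives the bi-Lipschitz bound, and $E=\frac12\zeta HJ$.

Consider first $\{r\le2\}$. By \eqref{inner},
\[
\hat g-g_N=O_2(\lambda),\qquad H,\,E=O_1(\lambda\sqrt w),\qquad E_z=O(\lambda).
\]
Lemma \ref{lem_ricci}, together with \eqref{perturb} and \eqref{inner}, gives
\[
\Ric(\nu,\nu)=\frac{\lambda w}{\phi}+O(\lambda^2w),\qquad \Ric(\nu,\cdot)_{|TN}=O(\lambda\sqrt w),\qquad \cR=K\,\Id+O(\lambda).
\]
As $K$ has a positive minimum in this region, \eqref{criterion} holds there for small $\lambda$.

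In $\{r\ge2\}$ the metric is $g=\phi^2\di z^2+S^2\di r^2+f^2\di\theta^2$. Set $e_1=\partial_r/S$ and $e_2=\partial_\theta/f$. Then
\[
\hat K=\frac1{S^2}\Big(K+\frac{S_r}{S}\frac qr\Big),\qquad
\hat\Delta\phi=\frac{\Delta_N\phi}{S^2}-\frac{\phi\,\phi_r^2}{S^4},\qquad
\hat\nabla^2\phi(e_2)=\frac{\phi_r}{S^2}\frac qr\,e_2,
\]
and $\cA e_1=He_1$, $\cA e_2=0$. Hence $\Ric(\nu,e_2)=\Ric(e_1,e_2)=0$, and
\begin{align*}
\Ric(\nu,\nu)&=-\frac{\Delta\phi}{\phi S^2}+\frac{\phi_r^2+\phi_z^2}{S^4},\qquad\qquad
\Ric(\nu,e_1)=\frac{\phi_z}{S^3}\,\frac qr,\\
\Ric(e_1,e_1)&=\Ric(\nu,\nu)+\frac1{S^2}\left[K+\Big(\frac{S_r}S+\frac{\phi_r}\phi\Big)\frac qr\right],\\
\Ric(e_2,e_2)&=\frac1{S^2}\left[K+\Big(\frac{S_r}S-\frac{\phi_r}\phi\Big)\frac qr\right].
\end{align*}
Since $|S_r|\le|\phi_r|=\lambda|h_r|$, for small $\lambda$ assumption \eqref{outer} yields
\[
\Ric(\nu,\nu)\ge c\lambda w,\qquad \cR\ge\tfrac12K\,\Id,\qquad \Ric(\nu,e_1)^2\le C\lambda^2wK,
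\]
and \eqref{criterion} holds again. The last assertion follows from the same formulas, because in dimension three the Ricci tensor determines the curvature.
\end{proof}

\section{Solutions with unbounded gradient}\label{sec_unbounded}

We now take $\kappa=1$ and $\phi=\lambda\psi$, where $\psi$ decays at infinity and $\lambda$ is small, so that the graph is steep everywhere. Throughout the section $\gamma\in(0,1]$, and $N$ is a conical or paraboloidal surface with parameter
\begin{equation}\label{delta}
\delta=\frac{\gamma(1-\gamma)}2\quad\text{if }\gamma<1,\qquad\qquad\delta=\frac14\quad\text{if }\gamma=1 .
\end{equation}
Note that $2\delta\le\gamma$. Given $\psi>0$, we set
\[
\tau(x,z)=\int_0^z\psi(x,y)\,\di y,\qquad w=-\frac{\Delta\psi}{\psi},\qquad T=\jr^{1-\gamma+\delta}.
\]

\begin{definition}[\textbf{Profiles}]\label{def_profile}
A smooth radial function $\psi>0$ on $N\times\R$ is a \emph{profile of order $\gamma$} if there is a continuous function $Y$, with $\rho^{-2}\le Y\le C\jr^{-2}$, such that:
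\begin{itemize}
\item[\rm(P1)] $\psi\asymp\rho^{-\gamma}$, \ $D\psi=O_3(\psi Y\jr)$, \ $\psi_z=O_1(\psi/\rho)$, \ $\psi_{zz}=O(\psi/\rho^2)$;
\item[\rm(P2)] $\int_\R\psi Y\,\di z\le C\jr^{-1-\gamma}$ \ and \ $|\tau|\,Y\le C\jr^{-1-\gamma}$;
\item[\rm(P3)] $w\ge c\jr^{-\delta}Y$ for some $c>0$;
\item[\rm(P4)] for each $\Lambda\ge1$ there is $c_\Lambda>0$ such that $Y\ge c_\Lambda\jr^{-2-\gamma}$ in $\{|\tau|\le2\Lambda T\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem_power}
Let $\gamma\in(0,1)$. Then $\psi=\rho^{-\gamma}$ is a profile of order $\gamma$ if $N$ is conical with $\eta<1-\gamma$, or paraboloidal with $\alpha=\gamma$.
\end{lemma}

\begin{proof}
Take $Y=\rho^{-2}$. Property (P1) follows from \eqref{chain}. Property (P2) follows from $\int_\R\rho^{-2-\gamma}\di z=C\jr^{-1-\gamma}$ and $|\tau|\le C\rho^{1-\gamma}$. On both surfaces $q-\gamma\ge c\jr^{-\delta}$, so \eqref{power} gives (P3).

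As for (P4), observe that $|\tau|\ge|z|\rho^{-\gamma}$. Thus at each point
\begin{equation}\label{dichotomy}
\text{either}\quad\rho\le\sqrt2\,\jr\qquad\text{or}\qquad\rho^{1-\gamma}\le\sqrt2\,|\tau|,
\end{equation}
according to whether $|z|\le\jr$ or not. If $|\tau|\le2\Lambda T$, in both cases $\rho\le C_\Lambda\jr^{1+\delta/(1-\gamma)}=C_\Lambda\jr^{1+\gamma/2}$.
\end{proof}

For $\gamma=1$ the function $\rho^{-1}$ is not superharmonic and has to be corrected. This is done in the Appendix, where we prove:

\begin{lemma}\label{lem_log}
There is $\eta_0>0$ such that, for every conical surface with $\delta=\frac14$ and $\eta\le\eta_0$, a profile of order $1$ exists.
\end{lemma}

The next result is the main step of the construction.

\begin{proposition}[\textbf{The shearing lemma}]\label{prop_shear}
Let $\psi$ be a profile of order $\gamma$. For all small $\lambda>0$ there is $P$ such that the metric \eqref{ansatz}, with $\kappa=1$ and $\phi=\lambda\psi$, has $\Ric>0$ and bounded curvature. Moreover, the map
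\[
(x,z)\longmapsto(x,t),\qquad t=\lambda\tau(x,z),
\]
is a $(1+C\lambda)$-bi-Lipschitz diffeomorphism onto $(N\times\R,\,g_N+\di t^2)$.
\end{proposition}

\begin{proof}
Fix $\chi\in C^\infty_c((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\Lambda\ge1$ to be chosen, define
\[
\xi=\frac{\tau}{\Lambda T},\qquad B=(D^2\tau)^\circ,\qquad E=-\lambda\chi(\xi)B,\qquad P=\int_0^z\phi E\,\di y .
\]
The field $P$ is smooth, radial, symmetric and trace-free, and $E=P_z/\phi$, in agreement with our notation. Below, $C_0$ denotes constants independent of both $\Lambda$ and $\lambda$. All other constants may depend on $\Lambda$, but not on $\lambda$.

\medskip
\noindent\textbf{Step 1: size of the deformation.} Integrating (P1) in $z$ and using (P2), we get
\begin{equation}\label{tau}
D\tau=O_3(\jr^{-\gamma}),\qquad\text{and so}\qquad B=O_2(\jr^{-1-\gamma}),
\end{equation}
with constants independent of $\Lambda$. It follows that $\xi=O_2(1)$ in $\Omega\doteq\{|\xi|\le2\}$, whence
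\[
E=O_2\big(\lambda\jr^{-1-\gamma}\mathbf 1_\Omega\big).
\]
By (P1) and $Y\le C\jr^{-2}$ we have $\psi=O_2(\psi)$. Since $\tau_z=\psi$, we also have $\int_\R\psi\mathbf 1_\Omega\,\di z\le4\Lambda T$. Therefore
\[
P=O_2\big(\lambda^2\jr^{-1-\gamma}T\big)=O_2\big(\lambda^2\jr^{\delta-2\gamma}\big),\qquad S-1=O_2\big(\lambda^2\rho^{-2\gamma}\big).
\]
As $\delta\le\gamma$, this gives
\begin{equation}\label{ghat}
\hat g-g_N=O_2\big(\lambda^2\jr^{-\delta}\big).
\end{equation}
Next, $H=O_1(\lambda\rho^{-1-\gamma})$ by (P1). We use $\rho^{-2}\le Y$ to estimate $H$, and (P4) to estimate $E$, and find
\begin{equation}\label{HE}
H^2+|E|^2+\jr^2\big(|DH|^2+|DE|^2\big)\le C\lambda^2\jr^{-\gamma}Y\le C\lambda^2\jr^{-2\delta}Y .
\end{equation}
We shall also use that, by (P3) and \eqref{Kbounds},
\begin{equation}\label{absorb}
\jr^{-\delta}Y\le Cw,\qquad \jr^{-\delta}Y\le C\jr^{-2-\delta}\le CK .
\end{equation}

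\medskip
\noindent\textbf{Step 2: normal and mixed components.} By \eqref{perturb}, \eqref{ghat} and (P1),
\begin{equation}\label{hess}
\frac{\hat\nabla^2\phi}{\phi}=\frac{D^2\psi}{\psi}+O\big(\lambda^2\jr^{-\delta}Y\big),\qquad
\frac{\phi_{zz}}{S^2\phi}=\frac{\psi_{zz}}{\psi}+O\big(\lambda^2\jr^{-\delta}Y\big).
\end{equation}
Inserting \eqref{HE} and \eqref{hess} into \eqref{R1}, and using \eqref{absorb}, we obtain
\begin{equation}\label{normal}
\Ric(\nu,\nu)=w+O\big(\lambda^2\jr^{-\delta}Y\big)=\big(1+O(\lambda^2)\big)w .
\end{equation}
In the same way, \eqref{R2}, \eqref{perturb} and \eqref{HE} give
\begin{equation}\label{mixed}
\big|\Ric(\nu,\cdot)_{|TN}\big|^2\le C\lambda^2\jr^{-2-2\delta}Y\le C\lambda^2Kw .
\end{equation}

\medskip
\noindent\textbf{Step 3: tangential components.} By \eqref{perturb} and \eqref{ghat}, $\hat K=K+O(\lambda^2K)$. Hence \eqref{R3} and \eqref{HE} yield
\begin{equation}\label{trace}
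\tr\cR=2K+\Ric(\nu,\nu)+O(\lambda^2K).
\end{equation}
Since $B_z=(D^2\psi)^\circ$ and $\xi_z=\psi/(\Lambda T)$,
\[
\frac{E_z}{\phi}=-\chi(\xi)\frac{(D^2\psi)^\circ}{\psi}-\chi'(\xi)\frac{B}{\Lambda T}.
\]
The first term cancels the Hessian in \eqref{R4} where $\chi=1$. Precisely, by \eqref{HE} and \eqref{hess},
\[
\cR^\circ=-\big(1-\chi(\xi)\big)\frac{(D^2\psi)^\circ}{\psi}+\chi'(\xi)\frac{B}{\Lambda T}+O(\lambda^2K).
\]
The first two terms on the right vanish unless $|\tau|\ge\Lambda T$. At such points (P1), (P2) and \eqref{tau} give
\[
\frac{|D^2\psi|}{\psi}+\frac{|B|}{\Lambda T}\le C_0\Big(Y+\frac{\jr^{-1-\gamma}}{\Lambda T}\Big)\le C_0\frac{\jr^{-1-\gamma}}{\Lambda T}=\frac{C_0}{\Lambda}\jr^{-2-\delta}.
\]
By \eqref{Kbounds}, we conclude that
\begin{equation}\label{tracefree}
|\cR^\circ|\le\Big(\frac{C_0}{\Lambda}+C\lambda^2\Big)K .
\end{equation}

\medskip
\noindent\textbf{Step 4: conclusion.} We first fix $\Lambda$ so that $C_0/\Lambda\le\frac14$ in \eqref{tracefree}, and then take $\lambda$ small. By \eqref{normal}, \eqref{trace} and \eqref{tracefree},
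\[
\Ric(\nu,\nu)\ge\tfrac12w>0,\qquad \cR\ge\tfrac12K\,\Id .
\]
In view of \eqref{mixed}, condition \eqref{criterion} holds everywhere, so $\Ric>0$. Since $w\le CY\le C$ by (P1), and $K\le C$, the same estimates show that $\Ric$ is bounded. Hence so is the curvature tensor.

Finally, $\tau_z>0$ and $\tau\to\pm\infty$ as $z\to\pm\infty$, because $\gamma\le1$. Thus $(x,z)\mapsto(x,t)$ is a diffeomorphism of $N\times\R$. In the new coordinates
\[
g=(\di t-\lambda D\tau)^2+\hat g,
\]
and the bi-Lipschitz bound follows from \eqref{tau} and \eqref{ghat}.
\end{proof}

\section{Proof of the main theorems}\label{sec_proofs}

Each metric given by Proposition \ref{prop_bounded} or \ref{prop_shear} is bi-Lipschitz to a product $g_N+\di t^2$, and in particular it is complete. We choose $o=\{r=z=0\}$. Then
\begin{equation}\label{balls}
\{r<cR,\ |t|<cR\}\subseteq B_R\subseteq\{r<CR,\ |t|<CR\},\qquad |B_R|\asymp R^2f(R),
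\end{equation}
where the second relation uses that $f$ is increasing and concave. If $N$ is conical, by \eqref{conical} the last condition in \eqref{almostflat} holds in the coordinates $(x,t)$, provided that we take first $\eta$ and then $\lambda$ small enough.

\begin{proof}[Proof of Theorem \ref{teo_threshold}]
By \eqref{nonparabolic} the function $v$ is unbounded, so the non-increasing function $Rv'/v$ is positive. We can therefore choose $q$ as in Section \ref{sec_metrics}, non-increasing on $[0,\infty)$ and such that
\[
q''(0)<0,\qquad q(2)>q(3),\qquad q(r)=\frac{rv'(r)}{v(r)}\quad\text{for large } r .
\]
Then $f$ is a constant multiple of $v$ for large $r$. By \eqref{K}, $K>0$ on $N$ and $K\ge cq/r^2$ for $r\ge2$. Define
\[
\Gamma(t)=\int_t^\infty\frac{\di y}{y f(y)},\qquad h=\log\big(1+\Gamma(\rho)\big).
\]
The function $h$ is bounded because of \eqref{nonparabolic}. Since $\Gamma''(t)=(1+q(t))/(t^2f(t))$ and $\rho>r$, formula \eqref{radial} gives
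\[
-\Delta\big(\Gamma(\rho)\big)=\frac{(2+q(\rho))\rho^{-2}+q(r)-q(\rho)}{\rho^2f(\rho)}>0 .
\]
Consequently
\[
w=-\Delta h=\frac{-\Delta(\Gamma(\rho))}{1+\Gamma(\rho)}+h_r^2+h_z^2>h_z^2 .
\]
Together with $|h_r|\le Cr/\rho^2\le C/r$ and $q\le1$, this proves \eqref{outer}. For $r\le2$ the numerator in the expression for $-\Delta(\Gamma(\rho))$ is at least $\min\{\frac29,\,q(2)-q(3)\}$, so $w\ge c/(\rho^2f(\rho))$. In the same region $|Dh|$, $h_z^2$ and all second derivatives of $h$ are bounded by $C/(\rho^2f(\rho))$. This proves \eqref{inner}.

We apply Proposition \ref{prop_bounded} with $\kappa=\frac12$ and with $\kappa=0$. By Lemma \ref{lem_ricci}, the functions $z/\sqrt2$ and $z$ satisfy $(i)$ and $(ii)$, respectively. The volume growth is given by \eqref{balls}.

For the last assertion, let $N$ be conical with $\delta=\frac14$, and let $h=\rho^{-\delta}$. By \eqref{power}, $w\asymp\rho^{-2-\delta}$. Moreover $|h_r|\le Cr\rho^{-2-\delta}$ and $|h_z|\le C\rho^{-1-\delta}$, and the second derivatives of $h$ are $O(\rho^{-2-\delta})$. Using \eqref{Kbounds} we obtain \eqref{inner} and \eqref{outer}. Proposition \ref{prop_bounded} with $\kappa=0$ gives the desired metric.
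\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_euclid}]
If $p=1$, we repeat the last argument with $\kappa=\frac12$ and take $u=z/\sqrt2$.

If $p\in(1,\infty]$, set $\gamma=1-1/p\in(0,1]$. Let $N$ be conical, with $\delta$ as in \eqref{delta} and $\eta$ small. Lemma \ref{lem_power} or Lemma \ref{lem_log} provides a profile of order $\gamma$. By Proposition \ref{prop_shear} and Lemma \ref{lem_ricci}, we get a metric satisfying \eqref{almostflat} for which $u=z$ solves \eqref{MSE}. It remains to compute the growth of $u$.

If $\gamma<1$, then \eqref{dichotomy} gives $|u|\le C(\jr+|t|^p)$ everywhere, while $|u|\asymp|t|^p$ on the axis for large $|t|$. By \eqref{balls}, $\max_{\overline B_R}|u|\asymp R^p$. If $\gamma=1$, then
\[
|t|\asymp\int_0^{|z|}\frac{\di y}{\sqrt{\jr^2+y^2}}=\operatorname{arcsinh}\frac{|z|}{\jr}.
\]
Thus $\jr\sinh(c|t|)\le|u|\le\jr\sinh(C|t|)$, and $\log\max_{\overline B_R}|u|\asymp R$ by \eqref{balls}.
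\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_growth}]
If $M$ is compact then $u$ is constant, so we may use the results of Section \ref{sec_growth}. Set $\beta=1$ in case $(i)$, and $\beta=\alpha/(3-2\alpha)<1$ in case $(ii)$. By Propositions \ref{prop_conformal} and \ref{prop_volume},
\begin{equation}\label{W}
\sqrt{1+|\nabla u|^2}=\Theta^{-1}\le C(1+s)^{3\beta}.
\end{equation}
Consider a unit speed geodesic of $(M,g)$ issuing from $o$. Its speed is at most $\Theta^{-1}$ in the metric $g_\Sigma$, hence at most $\Theta^{-1/3}$ in the metric $\tilde g$. Along it, the locally Lipschitz function $y=1+s$ therefore satisfies
\[
y(0)=1,\qquad y'\le\Theta^{-1/3}\le Cy^\beta\qquad\text{almost everywhere},
\]
with $C$ independent of the geodesic. It follows that, in $B_R$ with $R\ge1$,
\[
1+s\le e^{CR}\quad\text{if }\beta=1,\qquad\qquad 1+s\le CR^{\frac1{1-\beta}}\quad\text{if }\beta<1 .
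\]
In the second case $3\beta/(1-\beta)=\alpha/(1-\alpha)$. The gradient bounds now follow from \eqref{W}, and those for $u$ follow by integration.

For the converse, let $N$ be paraboloidal with the given $\alpha$, and with $\delta$ as in \eqref{delta} for $\gamma=\alpha$. By Lemma \ref{lem_power}, Proposition \ref{prop_shear} applies to $\psi=\rho^{-\alpha}$. The resulting metric has $|B_R|\asymp R^{2+\alpha}$ by \eqref{balls}. The argument used in the proof of Theorem \ref{teo_euclid} shows that $u=z$ satisfies $\max_{\overline B_R}|u|\asymp R^{1/(1-\alpha)}$.
\end{proof}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

We construct a profile of order $1$. It is a modification of $\rho^{-1}$ by two terms. The first makes it strictly superharmonic at the scale of $\rho$. The second adds a weak source along the axis, which is needed because the shear now persists up to heights that are exponentially large in a power of $r$.

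\begin{proof}[Proof of Lemma \ref{lem_log}]
Set $\ell=1+\log\jr$ and $L=3+\log\rho$, so that $1\le\ell\le L$ and $L\ge3$. For $b\in(0,\frac14]$ to be fixed, let
\[
\psi=\frac{1-L^{-1}}{\rho}-b\,\frac{\ell^2}{\rho L^4},\qquad
Y=\frac1{\rho^2}+\frac{\ell}{\jr^2L^4},\qquad
Z=\frac1{\rho^2L^2}+\frac1{\jr^2L^4}.
\]
Then $\frac1{2\rho}\le\psi\le\frac1\rho$ and $\rho^{-2}\le Y\le2\jr^{-2}$.

\medskip
\noindent\textbf{Property (P1).} We have $D(\ell^2)=O_3(\ell/\jr)$, and by \eqref{chain}
\[
D\Big(\frac{1-L^{-1}}{\rho}\Big)=O_3\big(\rho^{-3}\jr\big),\qquad D\Big(\frac1{\rho L^4}\Big)=O_3\big(\rho^{-3}L^{-4}\jr\big).
\]
The Leibniz rule gives $D\psi=O_3(\rho^{-1}Y\jr)$. The bounds for $\psi_z$ and $\psi_{zz}$ follow in the same way, since $\ell$ does not depend on $z$.

\medskip
\noindent\textbf{Property (P2).} We have $\int_\R\rho^{-3}\di z=2\jr^{-2}$. Also $\int_\R\rho^{-1}L^{-3}\di z\le C$, as one sees by considering separately $|z|\le\jr$ and $|z|>\jr$. This gives the first inequality. Next, the bounds for $\psi$ imply
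\begin{equation}\label{taulog}
\frac12\log\frac{\rho}{\jr}\le|\tau|\le\log\frac{2\rho}{\jr}\le\min\Big\{\frac{2\rho}{\jr},\,L\Big\}.
\end{equation}
Hence $|\tau|Y\le2\rho^{-1}\jr^{-1}+\jr^{-2}\ell L^{-3}\le3\jr^{-2}$.

\medskip
\noindent\textbf{Property (P3).} In this step the constants do not depend on $\eta$. Let $\Delta_0=\partial_r^2+r^{-1}\partial_r+\partial_z^2$ be the Euclidean Laplacian. Formula \eqref{radial} with $q\equiv1$ gives, for any function $k(L)$,
\[
\rho^3\Delta_0\Big(\frac{k(L)}{\rho}\Big)=k''-k'-\rho^{-2}\big(k''-4k'+3k\big).
\]
For $k=1-L^{-1}$ and $L\ge3$ we have $k''-k'\le-L^{-2}$ and $k''-4k'+3k\ge2-\frac49-\frac2{27}>0$. Therefore
\[
-\Delta_0\Big(\frac{1-L^{-1}}{\rho}\Big)\ge\frac1{\rho^3L^2}.
\]
On the other hand, $\Delta_0(\ell^2)=(4\ell+2r^2)\jr^{-4}\ge2\jr^{-2}$, and
\[
\Big|(\ell^2)_r\Big(\frac1{\rho L^4}\Big)_r\Big|\le C\frac{\ell}{\rho^3L^4},\qquad
\ell^2\Big|\Delta_0\Big(\frac1{\rho L^4}\Big)\Big|\le C\frac{\ell^2}{\rho^3L^4}.
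\]
So, for some absolute constant $C_1$,
\[
\Delta_0\Big(\frac{\ell^2}{\rho L^4}\Big)\ge\frac{2}{\rho\jr^2L^4}-\frac{C_1}{\rho^3L^2}.
\]
Choosing $b=\min\{\frac14,\frac1{2C_1}\}$, we obtain $-\Delta_0\psi\ge2bZ/\rho$.

We claim that
\begin{equation}\label{YZ}
\jr^{-1/4}Y\le CZ .
\end{equation}
For the second summand of $Y$ this holds because $\ell\le C\jr^{1/4}$. As for the first, if $\jr\ge\sqrt\rho$ then $\jr^{-1/4}\rho^{-2}\le C\rho^{-2}L^{-2}$, while if $\jr<\sqrt\rho$ then $\rho^{-2}\le\jr^{-2}\rho^{-1}\le C\jr^{-2}L^{-4}$. This proves \eqref{YZ}.

Direct differentiation gives $|\psi_r|\le CrY/\rho$. By \eqref{conical} and \eqref{YZ},
\[
|\Delta\psi-\Delta_0\psi|=(1-q)\frac{|\psi_r|}{r}\le C\eta\,\frac{\jr^{-1/4}Y}{\rho}\le C\eta\,\frac Z\rho .
\]
If $\eta$ is small enough, we conclude that $-\Delta\psi\ge bZ/\rho$. Hence $w\ge bZ\ge c\jr^{-1/4}Y$.

\medskip
\noindent\textbf{Property (P4).} Here $T=\jr^{1/4}$. If $|\tau|\le2\Lambda T$, then \eqref{taulog} gives
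\[
L\le3+\log\jr+4\Lambda\jr^{1/4}\le C_\Lambda\jr^{1/4}.
\]
Thus $Y\ge\jr^{-2}L^{-4}\ge c_\Lambda\jr^{-3}$, as required.
\end{proof}

\end{document}
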